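\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\dd}{\mathfrak d}
\newcommand{\two}{\mathbf 2}

\title{Generators for Rigged Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lack and Shulman identified the limits that lift to the algebras for every 2-monad, with pseudo, lax or colax morphisms, as the rigged ones. They left open the problem of finding generators for these, in the way that products, inserters and equifiers generate the pie limits. By representing weak morphisms as spans of strict ones we give an explicit generating family, and we show that its size is optimal. The least number of countable weights which, together with products, generate the rigged weights is the dominating number $\dd$. In particular no finite or countable list of such weights suffices.
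\end{abstract}

\maketitle

\section{Introduction}

The equaliser of two strict monoidal functors is a monoidal category. The equaliser of two strong or lax monoidal functors need not even be closed under the tensor product. Deciding which limits survive the passage from strict morphisms to weak ones is a basic problem of two dimensional universal algebra.

For pseudomorphisms of algebras for a 2-monad, Blackwell, Kelly and Power \cite{BKP} showed that products, inserters and equifiers survive. The limits generated by these three are the \emph{pie limits}, and Power and Robinson \cite{PR} recognised them by a condition on the weight. The pie limits thus have two descriptions: a short list of generators, and a test.

For lax morphisms, Lack \cite{Lack} found a range of surviving limits, several of which require part of the diagram to be strict. Lack and Shulman \cite{LS} introduced $\F$-categories in order to express such requirements. For each kind $w\in\{l,p,c\}$ of weak morphism (lax, pseudo or colax) they determined all of the $\F$-weights whose limits lift for every 2-monad. These are the \emph{$w$-rigged} weights, and they are described by a coalgebraic condition. This supplies the test but leaves open the list:
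\begin{center}
\emph{Which limits generate the $w$-rigged ones?}
\end{center}
Later work has extended the lifting theorems \cite{Szyld} and identified further $\F$-categories of algebras \cite{Ko}, but we know of no answer to this question for any $w$.

Our method comes from Bourke's work on monadicity \cite{Bourke}. He represents a weak morphism by a span of strict ones whose left leg has a weak section, the apex being a suitable limit of the morphism. This turns statements about weak morphisms into statements about strict ones. It also suggests a guess: limits of strict diagrams, together with these spans, should generate everything. We show that the guess is correct up to splitting one weak idempotent. Without that qualification it is false, and the spans themselves show why.

Let $v:A\to B$ be a strict monoidal functor with a lax monoidal section $k$, and let $a,b:A\to C$ be strict. We then have two spans with a common left leg, representing the lax functors $ak$ and $bk$. Suppose that some lax monoidal $h:C\to C$ satisfies $akv=ha$ and $bkv=hb$. If $ak$ and $bk$ agree at $x$ and at $y$, then $a$ and $b$ agree at $kx\otimes ky$, and hence $ak$ and $bk$ agree at $v(kx\otimes ky)=x\otimes y$. So the equaliser is closed under tensor after all.

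In this argument $h$ can be replaced by a finite chain of functors. The pair $(a,b)$ can also depend on a second pair, that on a third, and so on, with chains of any lengths $g(0),g(1),\dots$. We call such a configuration a \emph{$g$-ladder}. Ladders turn out to be all that is missing, and the growth of $g$ cannot be ignored.

Recall that the \emph{dominating number} $\dd$ is the least size of a family of functions $\N\to\N$ such that every function is bounded by some member. It is uncountable. Our main conclusion, Corollary~\ref{cor:main}, is that \emph{for each $w$ the least number of countable rigged weights which, together with products, generate the $w$-rigged weights is $\dd$.}

Section 2 recalls what we need from \cite{LS}. In Section 3 we use spans to recognise rigged weights, and to exhibit each rigged limit as a retract of a strict limit of spans. The recognition criterion is a reformulation of arguments with limits of arrows found in \cite{BKP} and \cite{LS}. Section 4 introduces ladders and their limits. In Section 5 we prove the generation theorem, Theorem~\ref{thm:generation}, and in Section 6 the matching lower bound, Theorem~\ref{thm:lower}.

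\section{Rigged weights}

\subsection{$\F$-categories and their limits}
An \emph{$\F$-category} $\K$ is a 2-category $\K_\lambda$ with a class of \emph{tight} 1-cells that contains the identities and is closed under composition. General 1-cells are called \emph{loose} and drawn $\lto$. The tight ones span a locally full sub-2-category $\K_\tau$. An $\F$-functor is a 2-functor preserving tightness.

A \emph{weight} on a small $\F$-category $\D$ is a 2-functor $\Phi:\D_\lambda\to\Cat$ together with a set of \emph{tight objects} in each $\Phi d$, preserved by the tight 1-cells. We write $fy$ and $\beta y$ for the actions of a 1-cell $f$ and a 2-cell $\beta$. Weights form an $\F$-category $[\D,\mathbb F]$. Its loose morphisms are the 2-natural transformations, and its tight morphisms are those preserving tight objects. The tight objects of a representable $\D(d,-)$ are the tight 1-cells.

Let $G:\D\to\K$ be an $\F$-functor. A \emph{cone} with vertex $X$ is a 2-natural transformation $\Phi\to\K_\lambda(X,G-)$, and it is \emph{tight} if it sends tight objects to tight morphisms. The limit $\{\Phi,G\}$ represents cones in the 2-categorical sense, with tight morphisms corresponding to tight cones \cite[Proposition 3.6]{LS}. We write $\pi$ for the universal cone. Colimits are dual.

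A weight is \emph{tight} if all 1-cells of its shape and all of its objects are tight. Tight limits are the limits in $\K_\tau$ that are preserved by the inclusion into $\K_\lambda$. As usual, they can be built from products, tight equalisers and powers by $\two$.

The \emph{colax limit} of $f:A\lto B$ is the universal diagram
\[
A\xleftarrow{\ p_f\ }\bar W_f\xrightarrow{\ q_f\ }B,\qquad \lambda_f:q_f\Rightarrow fp_f ,
\]
where $p_f$ and $q_f$ are tight and jointly detect tightness. This is the span of \cite{Bourke}. Requiring $\lambda_f$ to be invertible gives the pseudolimit, and reversing it gives the lax limit. These are the \emph{$\bar w$-limits} of $f$ for $w=l,p,c$ respectively. By the \emph{basic limits} we mean products, tight equalisers, powers by $\two$ and $\bar w$-limits of loose morphisms.

\subsection{Saturation}
The \emph{saturation} of a class $\mathcal W$ of weights consists of those $\Phi$ such that $\Phi$-limits exist in every $\F$-category with $\mathcal W$-limits, and are preserved by every $\F$-functor between such $\F$-categories that preserves $\mathcal W$-limits. We say that $\mathcal W$ \emph{generates} its saturation.

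By the theorem of Albert and Kelly \cite{AK}, a weight on $\D$ is in the saturation just when it lies in the closure of the representables in $[\D,\mathbb F]$ under $\mathcal W$-colimits. To prove that $\Phi$ is in the saturation it therefore suffices to build $\{\Phi,G\}$ from the objects $Gd$ by $\mathcal W$-limits, when $G$ is the Yoneda embedding $\D\to[\D,\mathbb F]^{\mathrm{op}}$. In Sections 3 and 5 the letter $G$ may be read as this embedding, so that all limits exist.

The \emph{size} of a weight is the number of 1-cells in its shape plus the number of objects in its values. We call a weight \emph{countable} if its shape and its values have countably many cells of every dimension.

\subsection{Weak transformations}
Reversing 2-cells interchanges the cases $w=l$ and $w=c$, so we give definitions and proofs for $w\in\{l,p\}$.

Let $\Phi,M:\D_\lambda\to\Cat$ be 2-functors. A \emph{weak transformation} $\theta:\Phi\lto M$ consists of functors $\theta:\Phi d\to Md$ and morphisms $\theta_{f,y}:\theta(fy)\to f\theta(y)$, invertible if $w=p$. They must satisfy
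\begin{align}
f\theta(\varphi)\circ\theta_{f,y}&=\theta_{f,y'}\circ\theta(f\varphi)&&\text{for }\varphi:y\to y',\tag{W1}\\
\beta\theta(y)\circ\theta_{f,y}&=\theta_{f',y}\circ\theta(\beta y)&&\text{for }\beta:f\Rightarrow f',\tag{W2}\\
\theta_{f'f,y}&=f'\theta_{f,y}\circ\theta_{f',fy}&&\text{for composable }f,f',\tag{W3}\\
\theta_{u,y}&=1&&\text{for tight }u.\tag{W4}
\end{align}
There is a universal weak transformation $\eta:\Phi\lto Q\Phi$. Each weak $\theta$ is $\bar\theta\eta$ for a unique 2-natural $\bar\theta:Q\Phi\to M$, and likewise for modifications. This makes $Q$ a comonad, with comultiplication $Q\eta$ and with counit $\varepsilon$ determined by $\varepsilon\eta=1$.

Taking $M$ to have indiscrete values, we see that the objects of $Q\Phi$ are the classes $[f,y]=f\eta(y)$ of pairs $(f,y)$ under the equivalence relation generated by
\begin{equation}\label{eq:objects}
(fu,y)\sim(f,uy)\qquad\text{for tight }u.
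\end{equation}

\begin{Definition}[\cite{LS}]
A weight $\Phi$ is \emph{$w$-rigged} if
\begin{itemize}
\item[(R1)] each of its objects has the form $fx$ with $x$ tight, and
\item[(R2)] it has a $Q$-coalgebra structure $s:\Phi\to Q\Phi$ with $sx=\eta x$ for all tight $x$.
\end{itemize}
\end{Definition}

Condition (R2) says that $\Phi$ is a coalgebra for the $\F$-comonad of \cite{LS}, whose value at $\Phi$ is $Q\Phi$ with tight objects the $\eta x$ for $x$ tight. Note that
\begin{equation}\label{eq:s}
s(fx)=[f,x]\qquad\text{for tight }x.
\end{equation}
We usually drop $w$ and say \emph{rigged}. We take the following from \cite{LS}; the first statement is Theorem 5.13 there.

\begin{Theorem}[Lack--Shulman]\label{thm:LS}
A weight is $w$-rigged just when its limits are created by the forgetful $\F$-functor from algebras, strict morphisms and $w$-morphisms, for every 2-monad. The $w$-rigged weights form a saturated class, which contains the weights for the basic limits.
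\end{Theorem}

\section{Spans}

\subsection{Weak transformations as spans}
Let $\theta:\Phi\lto M$ be weak. Let $N_\theta d$ be the comma category of triples $(y,m,\nu:\theta y\to m)$, with $\nu$ invertible if $w=p$. The formula
\[
f(y,m,\nu)=(fy,\ fm,\ f\nu\circ\theta_{f,y})
\]
makes $N_\theta$ a 2-functor, and the projections form a span $\Phi\leftarrow N_\theta\to M$ of 2-natural transformations. Its left leg has a weak section $r$, given by $ry=(y,\theta y,1)$ and $r_{f,y}=(1,\theta_{f,y})$.

A \emph{rectification} of $\theta$ is a 2-natural section of the left leg that agrees with $r$ on tight objects. Equivalently, it is a 2-natural $\theta':\Phi\to M$ with a modification $\mu:\theta\Rightarrow\theta'$, invertible if $w=p$, whose components at tight objects are identities.

\begin{Proposition}\label{prop:criterion}
A weight satisfying \textup{(R1)} is rigged just when every weak transformation out of it has a rectification. If $t:\Phi'\to\Phi$ is a tight morphism of rigged weights, with coalgebra structures $s'$ and $s$, then $Qt\circ s'=s\circ t$.
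\end{Proposition}

\begin{proof}
By (R1), a modification between 2-natural transformations out of $\Phi$ is an identity as soon as its components at tight objects are. We use this repeatedly.

Suppose that $\Phi$ is rigged. The composite of $\bar r:Q\Phi\to N_\theta$ with the left leg is $\varepsilon$, so $\bar rs$ is a section of the left leg. It sends a tight $x$ to $\bar r\eta x=rx$, and so is a rectification.

Moreover any rectification $(\theta',\mu)$ has $\theta'=\bar\theta s$. Indeed $\mu$ extends to $\bar\mu:\bar\theta\Rightarrow\theta'\varepsilon$, and $\bar\mu s:\bar\theta s\Rightarrow\theta'$ is an identity at tight objects. In particular $\eta$ has a rectification $(s,\mu)$. Then $(st,\mu t)$ is a rectification of $\eta t$, whence $st=Qt\circ s'$.

Conversely, let $(s,\mu)$ be a rectification of $\eta$. The modifications
\[
\varepsilon\mu:1\Rightarrow\varepsilon s\qquad\text{and}\qquad(Q\mu)s:Q\eta\circ s\Rightarrow Qs\circ s
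\]
are identities at tight objects, and hence everywhere. These are the coalgebra axioms.
\end{proof}

\subsection{Rigged limits as retracts}
For any weight $\Phi$, let $\Phi^+$ be $Q\Phi$ with \emph{all} of the objects $\eta y$ declared tight. Its cones are the weak transformations $\Phi\lto\K_\lambda(X,G-)$, and such a cone is tight when all of its components are.

\begin{Theorem}\label{thm:spans}
For every weight $\Phi$, the weight $\Phi^+$ is in the saturation of the basic limits.
\end{Theorem}

\begin{proof}
Restrict $\Phi$ and $G$ to $\D_\tau$, regard every object as tight, and form the tight limit $P_0$. It represents families of functors $\theta:\Phi d\to\K_\lambda(X,Gd)$ that are 2-natural on $\D_\tau$.

Let $f:c\lto d$ and $y\in\Phi c$. To give $\theta_{f,y}:\theta(fy)\Rightarrow Gf\circ\theta(y)$ is to lift the pair $(\theta(y),\theta(fy))$ to the apex $\bar W_{Gf}$. So form the tight pullback $P_1$ of
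\[
P_0\longrightarrow\prod_{f,y}(Gc\times Gd)\longleftarrow\prod_{f,y}\bar W_{Gf}.
\]
This represents the data for a weak transformation, and its 2-cells are the modifications. A morphism into $P_1$ is tight just when its components $\theta(y)$ are.

Each instance of (W1)--(W4) equates two 2-cells of the form $\theta(z)\Rightarrow Gf\circ\theta(y)$. If $w=l$, these are two morphisms $P_1\lto\bar W_{Gf}$. They are tight because $\theta(y)$ and $\theta(z)$ are. If $w=p$, we first compose both 2-cells with $\theta_{f,y}^{-1}$, and so obtain two tight morphisms $P_1\to(Gd)^{\two}$.

In either case the two morphisms agree after composition with a jointly faithful pair of projections, so equalising them imposes no condition on 2-cells. The joint tight equaliser of all these pairs is therefore $\{\Phi^+,G\}$.
\end{proof}

Now let $\Phi$ be rigged. Then $s:\Phi\to\Phi^+$ is tight, $\varepsilon:\Phi^+\to\Phi$ is loose, and $\varepsilon s=1$. We obtain a tight morphism with a loose section,
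\begin{equation}\label{eq:vk}
v:\{\Phi^+,G\}\to\{\Phi,G\},\qquad k:\{\Phi,G\}\lto\{\Phi^+,G\},\qquad vk=1.
\end{equation}
Write $\pi^+$ for the universal cone of $\{\Phi^+,G\}$. For each object or morphism $y$ of $\Phi$ we have
\begin{equation}\label{eq:pi}
\pi^+(\eta y)k=\pi(y)\qquad\text{and}\qquad\pi^+(\eta y)kv=\pi^+(sy).
\end{equation}
Thus every rigged limit is a loose retract of one built from basic limits. Furthermore, all of its projections are represented by tight spans with the common left leg $v$. It remains to account for the retraction.

\section{Ladders}

\subsection{Ladders and their limits}
From now on $g$ denotes a function from $\N$ to the positive integers.

\begin{Definition}
A \emph{$g$-ladder} in an $\F$-category consists of
\begin{itemize}
\item a tight $v:A\to B$ with a loose section $k$;
\item tight morphisms $a_n,b_n:A\to C_n$ for $n\in\N$;
\item loose morphisms $h_{n,j}:C_{n+1}\lto C_n$ for $1\le j\le g(n)$;
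\item 2-cells
\begin{align*}
\sigma_{n,0}&:a_nkv\Rightarrow h_{n,1}a_{n+1},\\
\sigma_{n,j}&:h_{n,j}b_{n+1}\Rightarrow h_{n,j+1}a_{n+1}\qquad(0<j<g(n)),\\
\sigma_{n,g(n)}&:h_{n,g(n)}b_{n+1}\Rightarrow b_nkv .
\end{align*}
\end{itemize}
It is \emph{strict} if all of the $\sigma_{n,j}$ are identities.
\end{Definition}

Given $y:X\lto A$ and $\gamma:a_{n+1}y\Rightarrow b_{n+1}y$, we can compose along the $n$th rung to obtain
\[
\omega_n(y,\gamma)=\sigma_{n,g(n)}y\circ h_{n,g(n)}\gamma\circ\cdots\circ\sigma_{n,1}y\circ h_{n,1}\gamma\circ\sigma_{n,0}y\ :\ a_nkvy\Rightarrow b_nkvy.
\]
The \emph{inserter} of the ladder is the universal $x:X\lto B$ equipped with 2-cells $\gamma_n:a_nkx\Rightarrow b_nkx$ satisfying
\begin{equation}\label{eq:tower}
\gamma_n=\omega_n(kx,\gamma_{n+1})\qquad(n\in\N).
\end{equation}
The \emph{equaliser} of a strict ladder is the joint equaliser $x$ of the pairs $(a_nk,b_nk)$. In both cases we require that $x$ be tight and detect tightness.

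Both are weighted limits. The shape is the $\F$-category freely generated by a $g$-ladder, respectively by a strict one. The weight is obtained from the representable at $B$, whose generator we call $x$, either by adjoining morphisms $\gamma_n$ subject to \eqref{eq:tower} or by imposing $a_nkx=b_nkx$. Its only tight object is $x$. Both weights are countable.

\begin{Proposition}\label{prop:ladders}
The weights for inserters of $g$-ladders and for equalisers of strict $g$-ladders are $w$-rigged for every $w$.
\end{Proposition}

\begin{proof}
Reversing the 2-cells of a ladder gives a ladder, so we may suppose that $w\in\{l,p\}$. Condition (R1) is clear. Let $\theta$ be a weak transformation out of either weight, with span $N_\theta$ and weak section $r$. We construct a rectification. Put $y=r(kx)$. Since $v$, $a_n$ and $b_n$ are tight, (W4) gives
\[
vy=rx,\qquad a_ny=r(a_nkx),\qquad b_ny=r(b_nkx).
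\]

For the equaliser we thus have $a_ny=b_ny$ for all $n$. Hence
\[
a_nk(rx)=a_nkvy=h_{n,1}a_{n+1}y=h_{n,1}b_{n+1}y=\dots=b_nkvy=b_nk(rx).
\]
So $x\mapsto rx$ defines a 2-natural transformation into $N_\theta$, which is a rectification.

For the inserter, put
\[
\tilde\gamma_n=\omega_n(y,r\gamma_{n+1}):a_nk(rx)\to b_nk(rx).
\]
The left leg sends this to $\omega_n(kx,\gamma_{n+1})=\gamma_n$. So we obtain a rectification provided that the $\tilde\gamma_n$ satisfy \eqref{eq:tower}.

Let $m=r_{k,x}:y\to k(rx)$. By (W3) and (W4) we have $vm=1$, and also
\begin{gather*}
r_{a_nkv,kx}=a_nm,\qquad r_{b_nkv,kx}=b_nm,\\
r_{ha_{n+1},kx}=r_{h,a_{n+1}kx},\qquad r_{hb_{n+1},kx}=r_{h,b_{n+1}kx}
\end{gather*}
for each $h=h_{n,j}$. Apply $r$ to \eqref{eq:tower}, using (W2) at each $\sigma_{n,j}$ and (W1) at each $h_{n,j}\gamma_{n+1}$. The resulting squares paste together to give
\[
\tilde\gamma_n\circ a_nm=b_nm\circ r\gamma_n\qquad(n\in\N).
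\]
This equation at $n+1$, together with the naturality of the $\sigma_{n,j}$, gives
\[
\omega_n(k(rx),\tilde\gamma_{n+1})\circ a_nkvm=b_nkvm\circ\omega_n(y,r\gamma_{n+1}).
\]
Since $vm=1$, this says that $\omega_n(k(rx),\tilde\gamma_{n+1})=\tilde\gamma_n$. Proposition~\ref{prop:criterion} now applies.
\end{proof}

\subsection{Unfolding a system of equations}
Call a family $\Gamma$ of functions $g$ \emph{dominating} if every function $\N\to\N$ is bounded everywhere by some member of $\Gamma$.

\begin{Lemma}\label{lem:system}
Let $\Gamma$ be dominating. Let $v:A\to B$ be tight with a loose section $k$, and let $a_\rho,b_\rho:A\to C_\rho$, for $\rho\in R$, be a set of tight pairs. Suppose that for each $\rho$ there are $\rho_1,\dots,\rho_\ell\in R$ and $h_j:C_{\rho_j}\lto C_\rho$ with
\[
a_\rho kv=h_1a_{\rho_1},\qquad h_jb_{\rho_j}=h_{j+1}a_{\rho_{j+1}},\qquad h_\ell b_{\rho_\ell}=b_\rho kv,
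\]
where $\ell=0$ means that $a_\rho kv=b_\rho kv$. Then the joint equaliser of the pairs $(a_\rho k,b_\rho k)$, with its projection tight and detecting tightness, can be built from $A$, $B$ and the $C_\rho$ by tight limits and equalisers of strict $g$-ladders with $g\in\Gamma$.
\end{Lemma}

\begin{proof}
Adjoin to $R$ the trivial pair $(1_A,1_A)$, for which $\ell=0$. Any chain can then be lengthened by appending the trivial pair with $h=b_\rho kv$.

Fix $\rho$, and form the tree with root $\rho$ in which the children of a node are the members of its chain. Each level of this tree is finite. So some $g\in\Gamma$ is such that the chains at depth $n$ have length at most $g(n)$. Pad the tree with trivial pairs until each node at depth $n$ has exactly $g(n)$ children.

Let $C_n$ be the product of the $C_\nu$ over the nodes $\nu$ at depth $n$, and let $a_n,b_n$ have components $a_\nu,b_\nu$. Let the $\nu$-component of $h_{n,j}$ be the projection to the $j$th child of $\nu$, followed by the $j$th morphism in the chain of $\nu$. This is a strict $g$-ladder.

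Its equaliser $E_\rho\to B$ imposes the equation $a_\rho k=b_\rho k$ together with certain others from the same family. The wide tight pullback of the $E_\rho$ over $B$ is the required limit.
\end{proof}

\section{Generation}

\begin{Theorem}\label{thm:generation}
Let $w\in\{l,p,c\}$ and let $\Gamma$ be dominating. The $w$-rigged weights are generated by the basic limits together with inserters of $g$-ladders and equalisers of strict $g$-ladders, for $g\in\Gamma$.
\end{Theorem}

\begin{proof}
Let $\mathcal S$ be the saturation of the listed limits. By Theorem~\ref{thm:LS} and Proposition~\ref{prop:ladders}, every weight in $\mathcal S$ is rigged.

Let $\Phi$ be rigged. We construct weights $\Phi_0,\Phi_1,\Phi_2$ in $\mathcal S$, each with a tight morphism $t:\Phi_i\to\Phi$, and then reach $\Phi$ itself. In passing from $\Phi_i$ to the next weight we use the morphisms $v$ and $k$ of \eqref{eq:vk}, between
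\[
A=\{\Phi_i^+,G\}\qquad\text{and}\qquad B=\{\Phi_i,G\}.
\]
The weight $\Phi_i^+$ is in $\mathcal S$ by Theorem~\ref{thm:spans}. We write $s_i$ for the coalgebra structure of $\Phi_i$, so that $Qt\circ s_i=st$ by Proposition~\ref{prop:criterion}.

\begin{enumerate}
\item Let $\Phi_0$ be the coproduct of the representables $\D(d,-)$, one for each tight object $x\in\Phi d$. Its limit is a product. The canonical $t:\Phi_0\to\Phi$ is surjective on tight objects, and on all objects by (R1).

\item We next identify objects. Let $R$ be the set of pairs $\rho=(z,z')$ of objects of some $\Phi_0d$ with $tz=tz'$. Put
\[
C_\rho=Gd,\qquad a_\rho=\pi^+(\eta z),\qquad b_\rho=\pi^+(\eta z').
\]
These morphisms are tight. By \eqref{eq:objects} and the surjectivity of $t$, two objects of $Q\Phi_0$ have the same image under $Qt$ just when they are joined by a finite chain of steps from $[f_j,z_j]$ to $[f_j,z_j']$ with $(z_j,z_j')\in R$.

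This applies to $s_0z$ and $s_0z'$. By \eqref{eq:pi}, the hypothesis of Lemma~\ref{lem:system} therefore holds with $h_j=Gf_j$. The lemma builds the joint equaliser of the pairs $(\pi(z),\pi(z'))$.

This equaliser is the limit weighted by the quotient $\Phi_1$ of $\Phi_0$ that identifies the pairs in $R$. So $\Phi_1\in\mathcal S$. The induced $t:\Phi_1\to\Phi$ is bijective on objects and on tight objects.

\item We now adjoin morphisms. By \eqref{eq:objects}, $Qt:Q\Phi_1\to Q\Phi$ is bijective on objects. Consider the composites in $Q\Phi$ of morphisms in the image of $Qt$ and morphisms of the form $f\eta(\psi)$. They form a sub-2-functor through which $\eta$ factors, so they exhaust $Q\Phi$. For each morphism $\varphi$ of $\Phi$ we may thus choose an expression
\begin{equation}\label{eq:word}
s\varphi=Qt(\sigma_\ell)\circ f_\ell\eta(\psi_\ell)\circ\cdots\circ Qt(\sigma_1)\circ f_1\eta(\psi_1)\circ Qt(\sigma_0).
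\end{equation}
It can be lengthened at will by inserting factors $f\eta(1_z)$. When $\varphi$ is an identity we take $\ell=1$, with $\psi_1$ an identity.

Fix $\varphi$, and form the tree with root $\varphi$ in which the children of a node are the $\psi_j$ in its expression. As in Lemma~\ref{lem:system}, we can pad the tree with identities so that, for some $g\in\Gamma$, each node at depth $n$ has exactly $g(n)$ children.

For a node $\nu$, labelled by $\psi_\nu:y\to y'$ in $\Phi d$, put
\[
C_\nu=Gd,\qquad a_\nu=\pi^+(\eta y),\qquad b_\nu=\pi^+(\eta y').
\]
Take products over each level of the tree. By \eqref{eq:pi}, the morphisms $Gf_j$ and the 2-cells $\pi^+(\sigma_j)$ then assemble into a $g$-ladder. Form its inserter, and take the wide tight pullback over $B$ of these inserters as $\varphi$ varies.

The result is the limit weighted by a weight $\Phi_2\in\mathcal S$. It is obtained from $\Phi_1$ by adjoining a morphism $\gamma_\nu:y\to y'$ for each node of each tree, subject to the equations
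\[
\gamma_\nu=\varepsilon\sigma_\ell\circ f_\ell\gamma_{\nu_\ell}\circ\cdots\circ f_1\gamma_{\nu_1}\circ\varepsilon\sigma_0 ,
\]
where $\nu_1,\dots,\nu_\ell$ are the children of $\nu$. Applying $\varepsilon$ to \eqref{eq:word} shows that the assignment $\gamma_\nu\mapsto\psi_\nu$ respects these equations. The resulting $t:\Phi_2\to\Phi$ is full, and is bijective on objects and on tight objects.

\item Finally we identify morphisms. Let $R$ be the set of pairs $\rho=(\alpha,\beta)$ of parallel morphisms $y\to y'$ in $\Phi_2$ with $t\alpha=t\beta$. Let $i_\rho:C_\rho\to A$ be the tight inserter, with universal 2-cell
\[
\gamma_\rho:\pi^+(\eta y)i_\rho\Rightarrow\pi^+(\eta y')i_\rho .
\]
The 2-cells $\pi^+(\eta\alpha)$ and $\pi^+(\eta\beta)$ give tight sections $a_\rho,b_\rho:A\to C_\rho$ of $i_\rho$. By \eqref{eq:pi}, the morphisms $a_\rho kv$ and $b_\rho kv$ correspond to the pairs $(kv,\pi^+(s_2\alpha))$ and $(kv,\pi^+(s_2\beta))$.

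By its universal property, $Q\Phi$ is the quotient of $Q\Phi_2$ by the congruence generated by the pairs $(f\eta\alpha,f\eta\beta)$ with $(\alpha,\beta)\in R$. Since $s_2\alpha$ and $s_2\beta$ have the same image in $Q\Phi$, they are joined by a finite chain of steps
\[
\text{from}\quad\chi_j'\circ f_j\eta(\alpha_j)\circ\chi_j\quad\text{to}\quad\chi_j'\circ f_j\eta(\beta_j)\circ\chi_j,
\]
where $\rho_j=(\alpha_j,\beta_j)\in R$. Let $h_j:C_{\rho_j}\lto C_\rho$ be induced by the morphism $kvi_{\rho_j}$ and the 2-cell
\[
\pi^+(\chi_j')i_{\rho_j}\circ(Gf_j)\gamma_{\rho_j}\circ\pi^+(\chi_j)i_{\rho_j}.
\]
Then $h_ja_{\rho_j}$ and $h_jb_{\rho_j}$ correspond to the two ends of the $j$th step, so Lemma~\ref{lem:system} applies.

The equaliser of $a_\rho k$ and $b_\rho k$ is the equifier of $\pi(\alpha)$ and $\pi(\beta)$. The joint equaliser is therefore $\{\Phi,G\}$, and $\Phi\in\mathcal S$.\qedhere
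\end{enumerate}
\end{proof}

\section{The lower bound}
We now show that a ladder whose rungs lengthen fast enough cannot be obtained from weights given in advance. We use only (R1), \eqref{eq:objects}, \eqref{eq:s} and Theorem~\ref{thm:LS}, so the argument is the same for each $w$.

\subsection{A ladder of intervals}
Let $g$ be nondecreasing. Put $B=\{*\}$ and $A=\{o,o'\}$, and let each $C_n$ be a copy of $[0,1]\sqcup\{0',1'\}$. Let $v:A\to B$ be the unique function, and define
\begin{gather*}
k(*)=o,\qquad a_n(o)=0,\quad a_n(o')=0',\qquad b_n(o)=1,\quad b_n(o')=1',\\
h_{n,j}(t)=\frac{j-1+t}{g(n)},\qquad h_{n,j}(0')=h_{n,j}(0),\qquad h_{n,j}(1')=h_{n,j}(1).
\end{gather*}
Let $\D_g$ be the category that these functions generate, with only identity 2-cells. Its tight morphisms are the identities, $v$, and the $a_n$ and $b_n$. The displayed functions form a strict $g$-ladder in $\D_g$.

A morphism into $C_n$ is non-tight just when its image lies in $[0,1]$. Consequently
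\begin{equation}\label{eq:cancel}
\text{for $h$ with codomain $C_n$ and $u$ tight, $hu$ is tight just when $h$ is.}
\end{equation}

Let $V=\D_g(B,-)$. The sets $VA$ and $VB$ are singletons, and $VC_n$ is a subset of $[0,1]$. Let $\Phi_g$ be the quotient of $V$ identifying $a_nk$ with $b_nk$ for all $n$. Its only tight object is the class of $1_B$. It is the equaliser of our ladder in $[\D_g,\mathbb F]^{\mathrm{op}}$, and so is rigged.

A \emph{valuation} on a weight $Y$ of shape $\D_g$ is a natural transformation $\alpha:\ob Y\to V$. For two valuations put
\[
\delta_n(\alpha,\alpha')=\sup\{\,|\alpha\xi-\alpha'\xi|:m\ge n,\ \xi\in YC_m\,\}\in[0,1],
\]
where the empty supremum is $0$. We have $\delta_0(\alpha,\alpha')=0$ just when $\alpha=\alpha'$.

\begin{Lemma}\label{lem:contract}
Let $Y$ be a rigged weight on $\D_g$, and let $\xi\in YC_n$ be non-tight.
\begin{enumerate}
\item Each tight morphism of rigged weights $t:Y\to Y'$ sends $\xi$ to a non-tight object.
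\item Any two valuations on $Y$ satisfy $|\alpha\xi-\alpha'\xi|\le\delta_{n+1}(\alpha,\alpha')/g(n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (R1) we can write $\xi=hy$ with $y$ tight, and then $h$ is not tight.

If $t\xi=h(ty)$ were tight, then \eqref{eq:s} would give $[h,ty]=[1,t\xi]$. This is impossible, because by \eqref{eq:cancel} the relation \eqref{eq:objects} preserves tightness of the first component. This proves (1).

If the domain of $h$ is $A$ or $B$, then $\alpha y=\alpha'y$. Otherwise it is $C_m$ with $m>n$, and $h$ contracts $[0,1]$ by a factor of at least $g(n)$. Either way (2) follows.
\end{proof}

\subsection{The growth of a rigged weight}
Let $W$ be a rigged weight on an $\F$-category $\E$. A \emph{presentation} of an object $z$ of $W$ is a pair $\rho=(f,x)$ with $x$ tight and $fx=z$. For a 1-cell $u$ we write $u\rho=(uf,x)$. Choose a presentation $\rho_z$ of each $z$, taking $\rho_x=(1,x)$ when $x$ is tight.

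Let $P=((f,x),(f',x'))$ be a pair of presentations of the same object. By \eqref{eq:s} we have $[f,x]=[f',x']$. So we may choose a sequence
\begin{equation}\label{eq:zigzag}
(f,x)=(f_0,z_0),\ (f_1,z_1),\ \dots,\ (f_\ell,z_\ell)=(f',x')
\end{equation}
in which each two consecutive terms are $(hu,z)$ and $(h,uz)$, in some order, with $u$ tight. Such a step determines the pair $(u\rho_z,\rho_{uz})$ of presentations of $uz$. We call these $\ell$ pairs the \emph{children} of $P$.

Iterating gives a finitely branching tree with root $P$. Let $N_P(T)$ be the number of its nodes at depth $T$. We say that $g$ \emph{outgrows} $W$ if, for every $P$,
\[
g(T)>(T+1)\,N_P(T+1)\qquad\text{for infinitely many }T.
\]
All of the choices here are made without reference to $g$.

Call a weight $Y$ on $\D_g$ \emph{good} if it is rigged and, provided that all of its tight objects lie in $YB$, it has a valuation. Such a valuation is unique, by (R1) and because $VB$ is a singleton.

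\begin{Proposition}\label{prop:good}
Let $g$ be nondecreasing, and let $W$ be either a tight weight or a rigged weight that $g$ outgrows. Then the good weights are closed in $[\D_g,\mathbb F]$ under $W$-colimits.
\end{Proposition}

\begin{proof}
Let $H:\E^{\mathrm{op}}\to[\D_g,\mathbb F]$ have good values, and let $Y$ be its $W$-colimit. It is rigged by Theorem~\ref{thm:LS}. Suppose that all of its tight objects lie in $YB$.

For each tight $x\in We$ the coprojection $He\to Y$ is tight. So all tight objects of $He$ lie over $B$, and $He$ has a unique valuation $\alpha_x$. For a presentation $\rho=(f,x)$ put $\alpha_\rho=\alpha_x\circ Hf$.

It suffices to show that $\alpha_\rho$ depends only on the object presented. For then the $\alpha_\rho$ form a cocone into the 2-functor whose values are the indiscrete categories on those of $V$, and this induces a valuation on $Y$.

If $W$ is tight then $\alpha_\rho=\alpha_{fx}$ by uniqueness of valuations. In the other case, write $\delta_n(P)=\delta_n(\alpha_\rho,\alpha_{\rho'})$ for a pair $P=(\rho,\rho')$ of presentations of an object of $We$. We claim that
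\begin{equation}\label{eq:recursion}
\delta_n(P)\le\frac1{g(n)}\sum_{P'\text{ a child of }P}\delta_{n+1}(P').
\end{equation}

Let $m\ge n$ and $\xi\in(He)C_m$. Using the sequence \eqref{eq:zigzag}, put $\xi_i=Hf_i(\xi)$. The object $\xi_0$ is not tight, since it belongs to a weight whose tight objects all lie over $B$. Of any two consecutive $\xi_i$, one is the image of the other under a tight morphism $Hu$. By Lemma~\ref{lem:contract}(1), none of the $\xi_i$ is tight.

The real numbers $\alpha_{\rho_{z_i}}(\xi_i)$ run from $\alpha_\rho\xi$ to $\alpha_{\rho'}\xi$. At a step between $(hu,z)$ and $(h,uz)$ the two numbers are
\[
\alpha_{u\rho_z}(Hh(\xi))\qquad\text{and}\qquad\alpha_{\rho_{uz}}(Hh(\xi)),
\]
and $Hh(\xi)$ is one of the $\xi_i$. Let $P'$ be the child belonging to this step. By Lemma~\ref{lem:contract}(2), the two numbers differ by at most
\[
\delta_{m+1}(P')/g(m)\le\delta_{n+1}(P')/g(n).
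\]
Summing over the steps proves \eqref{eq:recursion}.

Iterating \eqref{eq:recursion}, and using that each $\delta_n$ is at most $1$, we obtain
\[
\delta_0(P)\le\frac{N_P(T+1)}{g(0)\cdots g(T)}\le\frac{N_P(T+1)}{g(T)}
\]
for every $T$. The right hand side is less than $1/(T+1)$ infinitely often. So $\delta_0(P)=0$, as required.
\end{proof}

\subsection{Counting generators}
We use the following standard facts about $\dd$ \cite{Blass}. It is unchanged if ``bounded everywhere'' is replaced in its definition by ``bounded at all but finitely many places''. It satisfies $\aleph_1\le\dd\le2^{\aleph_0}$, and it equals $2^{\aleph_0}$ under Martin's axiom.

\begin{Theorem}\label{thm:lower}
Let $w\in\{l,p,c\}$, and let $\mathcal W$ be a set of $w$-rigged weights whose sizes have sum less than $\dd$. Then some $\Phi_g$, a countable weight that is rigged for all three values of $w$, lies outside the saturation of $\mathcal W$ together with all tight weights.
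\end{Theorem}

\begin{proof}
The weights in $\mathcal W$ have, in all, fewer than $\dd$ pairs $P$ of presentations. So there is a function $g$ that exceeds each of the functions $T\mapsto(T+1)N_P(T+1)$ infinitely often. Increasing $g$, we may take it to be positive and nondecreasing. It then outgrows every member of $\mathcal W$.

The representables on $\D_g$ are good. Indeed $V$ has the identity valuation, and each of the others has a tight object that does not lie over $B$. By Proposition~\ref{prop:good}, every weight on $\D_g$ in the saturation is therefore good.

But $\Phi_g$ is not good. Its only tight object lies over $B$, and a valuation would have to send the common class of $a_0k$ and $b_0k$ both to $0$ and to $1$.
\end{proof}

Any set of weights can be combined into a single one on the disjoint union of their shapes. A count of generators is therefore meaningful only when their size is bounded, and with that understood we have the exact answer.

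\begin{Corollary}\label{cor:main}
Let $w\in\{l,p,c\}$. The least cardinality of a set of countable $w$-rigged weights which, together with products, generates the $w$-rigged weights is $\dd$. In particular no finite or countable set of countable weights suffices. If \textup{ZFC} is consistent, it does not decide whether $\aleph_1$ of them suffice.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:generation} to a dominating family of size $\dd$. Apart from products, this gives $\dd$ generators, all of them countable.

Conversely, fewer than $\dd$ countable weights have total size less than $\dd$, since $\dd$ is uncountable. By Theorem~\ref{thm:lower} they do not generate.

Finally, $\dd=\aleph_1$ under the continuum hypothesis, whereas $\dd>\aleph_1$ under Martin's axiom together with $2^{\aleph_0}>\aleph_1$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AK} M.~H. Albert and G.~M. Kelly, The closure of a class of colimits, \emph{J. Pure Appl. Algebra} 51 (1988), 1--17.
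\bibitem{BKP} R.~Blackwell, G.~M. Kelly and A.~J. Power, Two-dimensional monad theory, \emph{J. Pure Appl. Algebra} 59 (1989), 1--41.
\bibitem{Blass} A.~Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010, 395--489.
\bibitem{Bourke} J.~Bourke, Two-dimensional monadicity, \emph{Adv. Math.} 252 (2014), 708--747.
\bibitem{Ko} J.~Ko, Enhanced 2-categories of models of sketches as enhanced 2-categories of algebras over monads, arXiv:2605.04516, 2026.
\bibitem{Lack} S.~Lack, Limits for lax morphisms, \emph{Appl. Categ. Structures} 13 (2005), 189--203.
\bibitem{LS} S.~Lack and M.~Shulman, Enhanced 2-categories and limits for lax morphisms, \emph{Adv. Math.} 229 (2012), 294--356.
\bibitem{PR} J.~Power and E.~Robinson, A characterization of pie limits, \emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991), 33--47.
\bibitem{Szyld} M.~Szyld, A general limit lifting theorem for 2-dimensional monad theory, \emph{J. Pure Appl. Algebra} 222 (2018), 2493--2510.
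\end{thebibliography}

\end{document}
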